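\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\lcf}{lcf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\Pow}{\mathcal P}
\newcommand{\rest}{{\restriction}}

\title{Flexible ultrafilters that are not good, in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that every regular uncountable cardinal $\lambda$ carries
a regular ultrafilter $D$ which is flexible (equivalently, $\lambda$-OK)
but not good. Such ultrafilters were previously known only above a
measurable cardinal. Our example has $\lcf(\aleph_0,D)=\lambda$, which
answers negatively the question of Malliaris and Shelah whether
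flexibility implies $\lcf(\aleph_0,D)>\lambda$. We also prove a lower
bound. It shows that under GCH their implication fails exactly at the
regular uncountable cardinals.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions}
Let $D$ be a countably incomplete ultrafilter on a set $I$. A function
$d:[\kappa]^{<\omega}\to D$ is \emph{monotone} if $s\subseteq t$ implies
$d(t)\subseteq d(s)$. A \emph{refinement} of $d$ is a family of sets
$X_\alpha\in D$ ($\alpha<\kappa$) such that
\[
 \bigcap_{\alpha\in s}X_\alpha\subseteq d(s)
 \qquad\text{for all nonempty }s\in[\kappa]^{<\omega}.
\]
Having a refinement is the same as having a multiplicative refinement in
the usual sense. The ultrafilter $D$ is \emph{$\mu$-good} if for all
$\kappa<\mu$ every monotone $d:[\kappa]^{<\omega}\to D$ has a refinement.
It is \emph{$\kappa$-OK} if every monotone $d:[\kappa]^{<\omega}\to D$ for
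which $d(s)$ depends only on $|s|$ has a refinement.

A function $n:I\to\omega$ is \emph{nonstandard} if $\{i:n(i)>k\}\in D$ for
all $k<\omega$. Following Malliaris \cite{M}, $D$ is
\emph{$\kappa$-flexible} if for every nonstandard $n$ there are
$X_\alpha\in D$ ($\alpha<\kappa$) such that each $i\in I$ belongs to
$X_\alpha$ for at most $n(i)$ indices $\alpha$. This is equivalent to
being $\kappa$-OK \cite{MS1}.

When $|I|=\lambda$, \emph{good} means $\lambda^+$-good and \emph{flexible}
means $\lambda$-flexible. Good ultrafilters are flexible. Flexible
ultrafilters are \emph{regular}, that is, they contain a point-finite
family of $\lambda$ sets.

For an infinite regular $\theta$, the \emph{lower cofinality}
$\lcf(\theta,D)$ is the coinitiality of the set of elements of
$(\theta,<)^I/D$ that lie above all constants. In particular
$\lcf(\aleph_0,D)$ is the coinitiality of the nonstandard integers. It is
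a regular uncountable cardinal.

\subsection{Previous results}
Good ultrafilters were introduced by Keisler \cite{Ke}, and Kunen
constructed them in ZFC \cite{Ku1}. Kunen named OK ultrafilters and used
them to obtain weak $P$-points \cite{Ku2}. In 1985 Dow
\cite[3.10, 4.7]{D} raised the problem of separating the two notions. The
problem matters for Keisler's order: a regular ultrafilter must be flexible
to saturate a non-low or non-simple theory, and it saturates all theories
if and only if it is good (see \cite{MS2}).

The known separations are due to Malliaris and Shelah, and use large
cardinals. If $\kappa$ is measurable and
$\lambda=\lambda^\kappa$, there is a flexible ultrafilter $D$ on $\lambda$
which is not $(2^\kappa)^+$-good and has $\lcf(\aleph_0,D)>\lambda$
\cite{MS1}. If $\kappa$ is measurable, every $\lambda>\kappa$ carries a
flexible ultrafilter which is not $\kappa^{++}$-good \cite{MS2}. A further
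example uses a supercompact cardinal \cite[5.17]{MS4}. To my knowledge no
example was known in ZFC, nor even consistently at a cardinal with no
measurable below it.

Malliaris and Shelah also compared six properties of a regular ultrafilter
$D$ on $\lambda$ that govern saturation of ultrapowers. Their summary in
\cite{MS3} lists two implications as open. One of them is:
\begin{equation}\label{question}
 \text{if $D$ is flexible, then }\lcf(\aleph_0,D)>\lambda.
\end{equation}
Regular ultrafilters with small lower cofinality were constructed by Shelah
\cite[VI.3]{S1}. That construction uses independent functions of small
range, which prevents flexibility \cite{MS2}.

\subsection{New results}
We work in ZFC.

\begin{mainthm}\label{A}
For every regular uncountable cardinal $\lambda$ there is a regular
ultrafilter $D$ on $\lambda$ with the following properties.
\begin{enumerate}
\item For $\kappa\le\lambda$, every monotone $d:[\kappa]^{<\omega}\to D$
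with fewer than $\lambda$ values has a refinement. In particular $D$ is
flexible, $\lambda$-OK and $\lambda$-good.
\item $\lcf(\theta,D)=\lambda$ for every infinite regular $\theta<\lambda$.
\item $D$ is not good.
\end{enumerate}
Moreover, $D$ can be chosen Rudin--Keisler above any given ultrafilter on
$\lambda$. Hence there are $2^{2^\lambda}$ such ultrafilters.
\end{mainthm}

So flexible does not imply good, and \eqref{question} is false, already on
$\aleph_1$. Flexibility does nevertheless constrain the lower cofinality.

\begin{mainthm}\label{B}
Let $\theta$ be an infinite regular cardinal, and let $J$ be a set of
functions with domain $\theta$ such that
\[
 |\{j\rest\xi: j\in J,\ \xi<\theta\}|<|J|.
\]
If $D$ is a countably incomplete $|J|$-flexible ultrafilter on any set,
then $\lcf(\aleph_0,D)\ne\theta$.
\end{mainthm}

\begin{maincor}\label{C}
Let $\lambda$ be an infinite cardinal. Assume either GCH or
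$\lambda=\beth_\lambda$. Then every flexible ultrafilter $D$ on $\lambda$
has $\lcf(\aleph_0,D)\ge\lambda$. Furthermore, \eqref{question} holds for
all regular ultrafilters on $\lambda$ if and only if $\lambda$ is singular
or countable.
\end{maincor}

Dow's original wording asks for a wider gap, namely an ultrafilter that is
$\kappa^+$-OK and not $\kappa^+$-good. The examples from a measurable
cardinal achieve this. Theorem~\ref{A} settles the form ``$\lambda$-OK and
not $\lambda^+$-good on $\lambda$'', also discussed in \cite[\S1.2]{MS1}.
We do not obtain the wider gap in ZFC. By Theorem~\ref{B}, under GCH the
wider gap can never be witnessed by $\lcf(\aleph_0,D)\le\kappa$.

\subsection{The method}
We use the main idea of Shelah's characterization of the spectrum of
ultraproducts of finite cardinals \cite{S2}, which builds on
\cite[VI.3]{S1} and on Koppelberg \cite{Ko}. An ultrafilter is described by
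a chain of complete Boolean algebras with projections onto the smaller
ones, and is pulled back to a power set. The Boolean ultrapowers of
$\omega$ by the smaller algebras are then initial segments of the whole
ultrapower. The projections come from Sikorski's extension theorem and need
not preserve infinite joins.

We use a decreasing chain of length $\lambda$. Each step supplies a
regularizing family below all the integers made nonstandard so far. The
difficulty is to ensure that every set is decided at some step. This is
automatic when the algebras satisfy the $\lambda$-chain condition (compare
\cite[VI.3.18]{S1}), but our steps need antichains of size $\lambda$. We
overcome this with a second family of projections, fixed in advance, which
eventually sends every element to $0$ or $1$. It is applied diagonally at
the limit steps.

\section{Projections that eventually decide every element}

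In Sections 2--4, $\lambda$ is a regular uncountable cardinal and
$S=[\lambda]^{<\omega}$. Homomorphisms of Boolean algebras are only
required to preserve the finite operations. We use two standard facts (see
\cite{H}).
\begin{itemize}
\item \emph{Sikorski's theorem.} A homomorphism from a subalgebra of $B$
into a complete Boolean algebra extends to $B$.
\item Suppose $B_0,B_1$ are \emph{independent} subalgebras of $B$, meaning
that $b_0\wedge b_1\neq0$ for all nonzero $b_0\in B_0$ and $b_1\in B_1$.
Then any homomorphisms $B_0\to C$ and $B_1\to C$ have a common extension to
the subalgebra generated by $B_0\cup B_1$.
\end{itemize}

Give $S$ the discrete topology, and let $Q$ be the complete Boolean algebra
of regular open subsets of the product space $S^\lambda$. Let $P$ be the
set of finite partial functions from $\lambda$ to $S$. For $p\in P$ let
$[p]=\{z\in S^\lambda:p\subseteq z\}$. These clopen sets are dense in $Q$.
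Write $[\xi\mapsto s]$ for $\{z:z(\xi)=s\}$.

For $X\subseteq\lambda$, let $Q_X$ consist of all joins of elements $[p]$
with $\dom p\subseteq X$. This is a complete subalgebra of $Q$, the
canonical copy of the regular open algebra of $S^X$. If $X\cap Y=\emptyset$,
then $Q_X$ and $Q_Y$ are independent. We write
$Q_{<\delta}=Q_{[0,\delta)}$ and $Q_{\ge\delta}=Q_{[\delta,\lambda)}$.

\begin{lemma}\label{projection}
Let $X,Y\subseteq\lambda$ be disjoint and let $V$ be an ultrafilter on
$Q_X$. There is a homomorphism $Q_{X\cup Y}\to Q_Y$ which is the identity
on $Q_Y$ and sends every member of $V$ to $1$.
\end{lemma}

\begin{proof}
The ultrafilter $V$ defines a homomorphism $Q_X\to\{0,1\}\subseteq Q_Y$. By
independence, it has a common extension with the identity of $Q_Y$. Extend
further to $Q_{X\cup Y}$ by Sikorski's theorem.
\end{proof}

The algebra $Q$ is larger than $\bigcup_{\delta<\lambda}Q_{<\delta}$.
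Nevertheless it has an ultrafilter generated by elements of this union.
Similar closing-off arguments are used for spaces of $\pi$-weight
$\aleph_1$; compare \cite{KMM}.

\begin{lemma}\label{bounded}
There is an ultrafilter $V$ on $Q$ such that for every $b\in V$ there are
$\delta<\lambda$ and $c\in V\cap Q_{<\delta}$ with $c\le b$.
\end{lemma}

\begin{proof}
Enumerate $S$ as $\{s_\alpha:\alpha<\lambda\}$, and put
\[
 P_\delta=\{p\in P:\dom p\subseteq\delta,\
                 \ran p\subseteq\{s_\alpha:\alpha<\delta\}\}.
\]
The $P_\delta$ form a continuous increasing chain of sets of size less
than $\lambda$, with union $P$.

Say that $p$ \emph{decides} $b\in Q$ if $[p]\le b$ or $[p]\le\neg b$. Every
$p\in P$ has an extension deciding $b$. Since $\lambda$ is regular and
uncountable, there is a limit ordinal $\delta(b)<\lambda$ such that every
$p\in P_{\delta(b)}$ has an extension in $P_{\delta(b)}$ deciding $b$. Put
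\[
 w_b=\bigvee\{[p]:p\in P_{\delta(b)}\text{ and $p$ decides $b$}\}.
\]

The family $\{w_b:b\in Q\}$ has the finite intersection property. Indeed,
given $b_1,\dots,b_k$, we may assume
$\delta(b_1)\le\dots\le\delta(b_k)$. Choose successively
$p_1\subseteq\dots\subseteq p_k$ such that
$p_\ell\in P_{\delta(b_\ell)}$ decides $b_\ell$. This is possible because
$P_{\delta(b_\ell)}\subseteq P_{\delta(b_{\ell+1})}$. Then
$0\ne[p_k]\le w_{b_1}\wedge\dots\wedge w_{b_k}$.

Let $V$ be an ultrafilter containing every $w_b$. If $b\in V$, then
\[
 b\wedge w_b=\bigvee\{[p]:p\in P_{\delta(b)},\ [p]\le b\}
\]
belongs to $V\cap Q_{<\delta(b)}$ and lies below $b$.
\end{proof}

\begin{corollary}\label{rho}
There are homomorphisms $\rho_\delta:Q\to Q_{\ge\delta}$ for
$\delta<\lambda$ such that $\rho_\delta$ is the identity on
$Q_{\ge\delta}$, and for each $b\in Q$ we have
$\rho_\delta(b)\in\{0,1\}$ for all sufficiently large $\delta<\lambda$.
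\end{corollary}

\begin{proof}
Take $V$ from Lemma~\ref{bounded}. Obtain $\rho_\delta$ by applying
Lemma~\ref{projection} to $V\cap Q_{<\delta}$. If $b\in V$, choose $\gamma$
and $c\in V\cap Q_{<\gamma}$ with $c\le b$. For $\delta\ge\gamma$ we get
$\rho_\delta(b)\ge\rho_\delta(c)=1$. If $b\notin V$, apply this to
$\neg b$.
\end{proof}

\section{A chain of filters whose union is an ultrafilter}

For a function $f$ on $I$, we abbreviate $\{i\in I:f(i)=s\}$ to
$\{f=s\}$, and similarly for other conditions.

\begin{theorem}\label{chain}
Let $E_\delta$ ($\delta<\lambda$) be ultrafilters on $S$. There are a set
$I$ of size $\lambda$, functions $f_\delta:I\to S$, and an increasing chain
of proper filters $F_\delta$ on $I$ ($\delta<\lambda$) such that:
\begin{enumerate}
\item[(a)] $D=\bigcup_{\delta<\lambda}F_\delta$ is an ultrafilter.
\item[(b)] Suppose $A\subseteq I$, $X\in E_\delta$, and for each $s\in X$
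there is $B_s\in F_\delta$ with $B_s\cap\{f_\delta=s\}\subseteq A$. Then
$A\in F_{\delta+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $I$ be the set of $z\in S^\lambda$ such that $z(\xi)=\emptyset$ for all
but finitely many $\xi$. It has size $\lambda$ and is dense in
$S^\lambda$. Let $f_\xi(z)=z(\xi)$. Fix the homomorphisms $\rho_\delta$ of
Corollary~\ref{rho}.

By recursion on $\delta<\lambda$ we define homomorphisms
\[
 h_\delta:\Pow(I)\to Q_{\ge\delta},
 \qquad\text{and put}\qquad F_\delta=\{A\subseteq I:h_\delta(A)=1\}.
\]
Each $F_\delta$ is then a proper filter. We maintain two conditions:
\begin{enumerate}
\item[(i)] $h_\delta(\{f_\xi=s\})=[\xi\mapsto s]$ whenever
$\delta\le\xi<\lambda$ and $s\in S$;
\item[(ii)] $F_\gamma\subseteq F_\delta$ whenever $\gamma<\delta$.
\end{enumerate}

\smallskip\noindent\emph{Initial step.}
Since $I$ is dense, $C\mapsto C\cap I$ embeds the algebra of clopen subsets
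of $S^\lambda$ into $\Pow(I)$. Its inverse is a homomorphism from a
subalgebra of $\Pow(I)$ into $Q$. Extend it to $h_0:\Pow(I)\to Q$ by
Sikorski's theorem. Then (i) holds.

\smallskip\noindent\emph{Successor step.}
The map $X\mapsto\bigvee_{s\in X}[\delta\mapsto s]$ is an isomorphism of
$\Pow(S)$ onto $Q_{\{\delta\}}$. By Lemma~\ref{projection} there is a
homomorphism $r_\delta:Q_{\ge\delta}\to Q_{\ge\delta+1}$ which is the
identity on $Q_{\ge\delta+1}$ and satisfies
\begin{equation}\label{succ}
 r_\delta\Bigl(\bigvee_{s\in X}[\delta\mapsto s]\Bigr)=1
 \qquad\text{for all }X\in E_\delta.
\end{equation}
Put $h_{\delta+1}=r_\delta\circ h_\delta$. Both (i) and (ii) are preserved.

\smallskip\noindent\emph{Limit step.}
Let $\delta$ be a nonzero limit ordinal. Choose an ultrafilter $W_\delta$
on $\delta$ containing $[\gamma,\delta)$ for every $\gamma<\delta$. Let
$\mathcal A_\delta$ be the family of those $A\subseteq I$ for which there
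is $q\in Q_{\ge\delta}$ with
\[
 \{\gamma<\delta:\rho_\delta(h_\gamma(A))=q\}\in W_\delta.
\]
Such a $q$ is unique; call it $g_\delta(A)$. Each
$\rho_\delta\circ h_\gamma$ is a homomorphism and $W_\delta$ is a filter.
Hence $\mathcal A_\delta$ is a subalgebra of $\Pow(I)$, and
$g_\delta:\mathcal A_\delta\to Q_{\ge\delta}$ is a homomorphism. Extend
$g_\delta$ to $h_\delta$ by Sikorski's theorem.

If $\xi\ge\delta$, then for every $\gamma<\delta$ we have
\[
 \rho_\delta(h_\gamma(\{f_\xi=s\}))
   =\rho_\delta([\xi\mapsto s])=[\xi\mapsto s].
\]
This gives (i). If $A\in F_\beta$ with $\beta<\delta$, then
$\rho_\delta(h_\gamma(A))=\rho_\delta(1)=1$ for all
$\gamma\in[\beta,\delta)$. So $h_\delta(A)=1$, which gives (ii). This
completes the recursion.

\smallskip\noindent\emph{Proof of} (a).
By (ii), $D$ is a proper filter. Let $A\subseteq I$. For each
$\gamma<\lambda$, apply Corollary~\ref{rho} to the element
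$h_\gamma(A)\in Q$ to get $\varphi(\gamma)<\lambda$ such that
\[
 \rho_\delta(h_\gamma(A))\in\{0,1\}
 \qquad\text{whenever }\varphi(\gamma)\le\delta<\lambda.
\]
Since $\lambda$ is regular and uncountable, there is a nonzero limit
$\delta<\lambda$ with $\varphi(\gamma)<\delta$ for all $\gamma<\delta$. The
function $\gamma\mapsto\rho_\delta(h_\gamma(A))$ on $\delta$ takes only the
values $0$ and $1$, so it is constant on a member of $W_\delta$. Thus
$A\in\mathcal A_\delta$ and $h_\delta(A)\in\{0,1\}$. Hence $A$ or
$I\setminus A$ belongs to $F_\delta$.

\smallskip\noindent\emph{Proof of} (b).
For each $s\in X$, condition (i) gives
\[
 h_\delta(A)\ge h_\delta(B_s)\wedge h_\delta(\{f_\delta=s\})
            =[\delta\mapsto s].
\]
Therefore $h_\delta(A)\ge\bigvee_{s\in X}[\delta\mapsto s]$. By
\eqref{succ}, $h_{\delta+1}(A)=1$.
\end{proof}

\section{Proof of Theorem~\ref{A}}

Let $E$ be an ultrafilter on $S$ containing $\{s:\alpha\in s\}$ for every
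$\alpha<\lambda$. Let $E_0$ be any ultrafilter on $S$, and put
$E_\delta=E$ for $0<\delta<\lambda$. Take $I$, $f_\delta$, $F_\delta$ and
$D$ from Theorem~\ref{chain}. As $|I|=\lambda$, we may regard $D$ as an
ultrafilter on $\lambda$.

Since $\lambda$ is regular, every subset of $D$ of size less than
$\lambda$ is contained in some $F_\delta$. Also,
Theorem~\ref{chain}(b) with $B_s=I$ gives
\begin{equation}\label{image}
 \{f_\delta\in X\}\in F_{\delta+1}\qquad\text{for all }X\in E_\delta.
\end{equation}
In particular the sets $\{i:\alpha\in f_1(i)\}$, for $\alpha<\lambda$, form
a point-finite family in $D$. So $D$ is regular, and hence countably
incomplete.

\subsection*{Proof of (1)}
Let $\kappa\le\lambda$, and let $d:[\kappa]^{<\omega}\to D$ be monotone
with fewer than $\lambda$ values. Choose $\delta>0$ with
$\ran d\subseteq F_\delta$. For $\alpha<\kappa$ put
\[
 X_\alpha=\{i\in I:\alpha\in f_\delta(i)\text{ and }
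                     i\in d(f_\delta(i)\cap\kappa)\}.
\]
Whenever $\alpha\in s\in S$, we have
$d(s\cap\kappa)\cap\{f_\delta=s\}\subseteq X_\alpha$. So $X_\alpha\in D$ by
Theorem~\ref{chain}(b). Suppose $t\in[\kappa]^{<\omega}$ is nonempty and
$i\in\bigcap_{\alpha\in t}X_\alpha$. Then
$t\subseteq f_\delta(i)\cap\kappa$, so
$i\in d(f_\delta(i)\cap\kappa)\subseteq d(t)$. Thus the $X_\alpha$ refine
$d$.

The hypothesis on the number of values holds if $\kappa<\lambda$. It also
holds if $d(s)$ depends only on $|s|$. Hence $D$ is $\lambda$-good and
$\lambda$-OK. For nonstandard $n$, a refinement of
$d(s)=\{n\ge|s|\}$, $s\in[\lambda]^{<\omega}$, witnesses flexibility.

\subsection*{Proof of (2)}
Fix an infinite regular $\theta<\lambda$. For $0<\delta<\lambda$ define
$m_\delta:I\to\theta$ by
\[
 m_\delta(i)=\max(f_\delta(i)\cap\theta),
 \qquad\text{where }\max\emptyset=0.
\]
By \eqref{image}, $\{m_\delta>\alpha\}\in F_{\delta+1}$ for every
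$\alpha<\theta$. So $m_\delta/D$ lies above all constants.

We claim that for $g:I\to\theta$ and $0<\delta<\lambda$,
\begin{equation}\label{below}
 \text{if }\{g>\alpha\}\in F_\delta\text{ for all }\alpha<\theta,
 \text{ then }\{m_\delta<g\}\in D.
\end{equation}
This is Theorem~\ref{chain}(b), applied with $X=S$ and
$B_s=\{g>\max(s\cap\theta)\}$.

Applying \eqref{below} to $g=m_\gamma$ for $0<\gamma<\delta$ shows that the
sequence $m_\delta/D$ is strictly decreasing. If $g/D$ is any element above
all constants, the $\theta$ sets $\{g>\alpha\}$ lie in a single
$F_\delta$, so $m_\delta/D<g/D$. The sequence is therefore coinitial among
the elements above all constants. As $\lambda$ is regular,
$\lcf(\theta,D)=\lambda$.

\subsection*{Proof of (3)}
We include the standard argument. By (2) there is a strictly decreasing
coinitial sequence $n_\xi/D$ ($\xi<\lambda$) of nonstandard integers.
Define a monotone $d:[\lambda]^{<\omega}\to D$ by
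\[
 d(s)=\{i:n_\xi(i)\ge|s|\text{ for all }\xi\in s\}.
\]
Suppose the sets $X_\xi$ ($\xi<\lambda$) refine $d$. Let
$y(i)=|\{\xi:i\in X_\xi\}|$. If $i\in X_\xi$, then every finite subset of
$\{\eta:i\in X_\eta\}$ containing $\xi$ has size at most $n_\xi(i)$. So $y$
takes finite values, and $y\le n_\xi$ on $X_\xi$. Moreover $y$ is
nonstandard, since finite intersections of the $X_\xi$ belong to $D$. This
contradicts the choice of the $n_\xi$.

\subsection*{The last assertion}
By \eqref{image}, $f_0$ maps $D$ to $E_0$, which was an arbitrary
ultrafilter on a set of size $\lambda$. There are $2^{2^\lambda}$
ultrafilters on $S$, and a single $D$ has at most $2^\lambda$ images under
functions $I\to S$. So $2^{2^\lambda}$ different ultrafilters $D$ arise.
This proves Theorem~\ref{A}. \qed

\begin{corollary}
Let $D$ be as in Theorem~\ref{A}, and let $M$ be an infinite structure in a
countable language. Then $M^\lambda/D$ is $\lambda$-saturated. It is
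$\lambda^+$-saturated if and only if the theory of $M$ is stable.
\end{corollary}

\begin{proof}
We use three known facts about a regular ultrafilter $D$ on $\lambda$. If
$D$ is $\lambda$-good, then $M^\lambda/D$ is $\lambda$-saturated
\cite[\S6.1]{CK}. If $D$ is flexible and the theory is stable, then
$M^\lambda/D$ is $\lambda^+$-saturated \cite[\S4]{MS2}. If
$\lcf(\aleph_0,D)\le\lambda$ and the theory is unstable, then $M^\lambda/D$
is not $\lambda^+$-saturated \cite[VI.4.8]{S1}.
\end{proof}

Consequently, in ZFC, the complete countable theories saturated by every
flexible ultrafilter are exactly the stable ones. In \cite{MS1,MS2} this
conclusion required a measurable cardinal.

\section{The lower bound}

Let $\theta$ and $J$ be as in Theorem~\ref{B}. Note that $|J|>\theta$, so
$J$ is uncountable. For distinct $j,j'\in J$, let $\Delta(j,j')$ be the
least $\xi$ with $j(\xi)\ne j'(\xi)$.

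\begin{lemma}\label{forest}
Let $m<\omega$. For each $\xi<\theta$, let $G_\xi$ be a set of at most $m$
pairs $\{j,j'\}\subseteq J$ with $\Delta(j,j')=\xi$. Then there are sets
$T(j)\subseteq\theta$ of size at most $m$, for $j\in J$, such that
$\xi\in T(j)\cup T(j')$ whenever $\{j,j'\}\in G_\xi$.
\end{lemma}

\begin{proof}
By splitting each $G_\xi$ into $m$ parts and taking unions of the resulting
sets $T(j)$, we may assume $m=1$. Consider the graph on $J$ with edge set
$\bigcup_\xi G_\xi$. Distinct edges have distinct values of $\Delta$.

This graph has no cycle. Otherwise, take the edge of a cycle with the least
value $\xi$ of $\Delta$. Its endpoints differ at $\xi$, while the endpoints
of every other edge of the cycle agree at $\xi$. This is impossible.

Choose a root in each component. For a root $j$ put $T(j)=\emptyset$. For
any other $j$ put $T(j)=\{\Delta(j,j')\}$, where $j'$ is the next vertex on
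the path from $j$ to the root. Every edge joins some vertex to its next
vertex, so these sets are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $D$ be a countably incomplete $|J|$-flexible ultrafilter on $I$.
Suppose toward a contradiction that $n_\xi/D$ ($\xi<\theta$) is a strictly
decreasing coinitial sequence of nonstandard integers. By flexibility there
are functions $x_\xi:I\to[J]^{<\omega}$ such that
\[
 |x_\xi(i)|\le n_\xi(i)\ \text{ for all }i\in I,
 \qquad
 \{i:j\in x_\xi(i)\}\in D\ \text{ for all }j\in J.
\]

Fix $i\in I$ and $k<\omega$. If $n_\xi(i)=k$, let $G_\xi$ be the set of
pairs $\{j,j'\}\subseteq x_\xi(i)$ with $\Delta(j,j')=\xi$. Otherwise let
$G_\xi=\emptyset$. Lemma~\ref{forest}, with $m=k^2$, gives sets
$T_{i,k}(j)\subseteq\theta$ of size at most $k^2$. For $j\in J$ put
\[
 C_j=\bigl\{\xi<\theta:\{i:\xi\in T_{i,n_\xi(i)}(j)\}\in D\bigr\}.
\]
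Let $j\ne j'$ and $\xi=\Delta(j,j')$. For $D$-almost all $i$, both $j$ and
$j'$ lie in $x_\xi(i)$, and then
$\xi\in T_{i,n_\xi(i)}(j)\cup T_{i,n_\xi(i)}(j')$. As $D$ is an
ultrafilter, we conclude that
\begin{equation}\label{split}
 \Delta(j,j')\in C_j\cup C_{j'}.
\end{equation}

We claim that some $C_j$ is unbounded in $\theta$. If not, choose
$\delta_j<\theta$ with $C_j\subseteq\delta_j$ for each $j$. By the
hypothesis on $J$ there are $j\ne j'$ with
$j\rest\delta_j=j'\rest\delta_{j'}$. Then
$\delta_j=\delta_{j'}\le\Delta(j,j')$, contradicting \eqref{split}.

Fix $j$ with $C_j$ unbounded, and put
\[
 Z_k(i)=\bigcup\{x_\xi(i):\xi\in T_{i,k}(j),\ n_\xi(i)=k\}.
\]
Then $|Z_k(i)|\le k^3$ for all $i$. So for each $k$, at most $k^3$ elements
$a\in J$ satisfy $\{i:a\in Z_k(i)\}\in D$. Since $J$ is uncountable, we can
choose $a\in J$ such that
\begin{equation}\label{avoid}
 \{i:a\in Z_k(i)\}\notin D\qquad\text{for every }k<\omega.
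\end{equation}
Let $y(i)$ be the least $k$ with $a\in Z_k(i)$, or $0$ if there is none.

Let $\xi\in C_j$. For $D$-almost all $i$ we have
$a\in x_\xi(i)\subseteq Z_{n_\xi(i)}(i)$. For these $i$,
\[
 y(i)\le n_\xi(i)\qquad\text{and}\qquad a\in Z_{y(i)}(i).
\]
The second statement and \eqref{avoid} show that $y$ is nonstandard. The
first shows that $y/D\le n_\xi/D$ for unboundedly many $\xi$, hence for all
$\xi<\theta$. This contradicts the choice of the $n_\xi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Let $D$ be flexible on $\lambda$, and let $\theta<\lambda$ be infinite and
regular. We find $J$ as in Theorem~\ref{B} with $|J|\le\lambda$.

Under GCH, take $J$ to be the set of all functions $\theta\to2$. It has
size $\theta^+\le\lambda$, and its members have $2^{<\theta}=\theta$ proper
initial segments in all.

If $\lambda=\beth_\lambda$, take
\[
 J=\{\langle A\cap\beth_\xi:\xi<\theta\rangle:A\subseteq\beth_\theta\}.
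\]
It has size $\beth_{\theta+1}<\lambda$, and its members have at most
$\sum_{\xi<\theta}2^{\beth_\xi}=\beth_\theta$ proper initial segments in
all.

In both cases $D$ is $|J|$-flexible, so $\lcf(\aleph_0,D)\ne\theta$. Hence
$\lcf(\aleph_0,D)\ge\lambda$. This cardinal is regular and uncountable, so
the inequality is strict if $\lambda$ is singular or countable. If
$\lambda$ is regular and uncountable, Theorem~\ref{A} gives a flexible
ultrafilter for which equality holds.
\end{proof}

\end{document}
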